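\documentclass[leqno,11pt,a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[british]{babel}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\pack}{\operatorname{pack}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\LG}{\mathbb{G}_k^d}
\newcommand{\AG}{\mathbb{A}_k^d}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\one}{{\bf 1}}
\newcommand{\dint}{{\rm d}}

\begin{document}

\title{\bfseries The mean-field geometry of Poisson $k$-flats}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
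The global structure of the distances between Poisson $k$-flats in $\RR^d$ with $1\le k<d/2$ is investigated. Although $n$ flats depend on only $O(n)$ parameters, it is shown that at the nearest-neighbour scale their proximity graph is locally-globally equivalent to a block model with independent edges, whatever its mean degree. In the isotropic case, laws of large numbers for the minimal spanning tree and the optimal assignment are proven. For lines in $\RR^3$ drawn in uniform directions through uniform points of the unit sphere, the limits are exactly $\zeta(3)$ and $\zeta(2)$. Finally, the order of the largest packing contained in an isotropic Poisson cylinder process is determined for all $1\le k<d/2$. For cylinders in $\RR^3$ hitting a window of size $\varrho$, it is $\varrho^{4/3}$.
\end{abstract}

\section{Introduction}

If $k<d/2$, the flats of a Poisson $k$-flat process in $\RR^d$ are typically disjoint, and the \textbf{proximity problem} asks how close to one another they lie. Schneider \cite{Schneider} computed the mean number of close pairs. Schulte and Th\"ale \cite{ST} proved a central limit theorem for this number and a Poisson limit theorem for the smallest distances; see \cite{DST,HTW} for further developments. These results concern sums over pairs or extreme pairs. They do not tell us how the close pairs fit together: what it costs to connect or to match the flats, or how many flats can be retained if no two may be close.

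For random points, such questions belong to the theory initiated in \cite{BHH}; see also \cite{MP}. Its limiting constants are rarely known. The \textbf{mean-field model} of M\'ezard and Parisi \cite{MezardParisi} replaces the distances by independent random variables and has exact solutions, notably Frieze's $\zeta(3)$ \cite{Frieze} and Aldous's $\zeta(2)$ \cite{Aldous01}. For points, comparisons with independent models are available when the dimension tends to infinity \cite{BDER,Penrose}.

We show that for flats the mean-field description is exact in every fixed dimension $d>2k$. The main result, Theorem \ref{thm:main}, covers simultaneously the optimization problems defined by local constraints and local rewards. These include maximum cut, minimum bisection and maximum independent set, whose values are not determined by a local limit. It holds even when the independent model is, with high probability, not realizable by any arrangement of flats. Theorem \ref{thm:zeta} gives a Euclidean model in $\RR^3$ with limits $\zeta(3)$ and $\zeta(2)$. Theorem \ref{thm:pack} returns to the regime of \cite{ST}, a fixed threshold in a growing window, and finds the order of the maximal hard-core thinning. For compact particles such thinnings were studied in \cite{HL}.

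Theorem \ref{thm:main} rests on a comparison principle for sparse graphs sampled from singular kernels. Bollob\'as, Janson and Riordan \cite{BJR} showed that the cut norm controls the giant component of a graph with independent edges. Our edges are deterministic functions of the vertices, and closeness in cut norm holds only before the vertices are sampled. The new ingredient is Lemma \ref{lem:new}, which controls the neighbourhood of an additional vertex for all labellings of the old vertices at once. It is combined with Lindeberg's replacement scheme, a replica expansion of the kind used for diluted spin systems \cite{FL}, and a variant of the velocity averaging lemma \cite{GLPS}. The other two theorems also use the fingerprint method of Kleitman and Winston \cite{KW}, an inequality of Gressman \cite{Gressman}, and lattices from division algebras, as they are used in space-time coding \cite{Elia}.

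The theorems are stated in Section \ref{sec:results}, and the results we quote are collected in Section \ref{sec:background}. Sections \ref{sec:main}--\ref{sec:pack} contain the proofs.

\section{Statement of the main results}\label{sec:results}

\subsection{Framework}

Throughout, $1\le k<d/2$, and we put
$$q=d-2k,\qquad l=d-k.$$
Let $\LG$ and $\AG$ be the spaces of linear and affine $k$-dimensional subspaces of $\RR^d$. For a probability measure $\QQ$ on $\LG$, define $\Theta$ by
$$\int f\,\dint\Theta=\int_{\LG}\int_{L^\perp}f(L+x)\,\dint x\,\QQ(\dint L).$$
The case where $\QQ$ is the Haar measure is called \textbf{isotropic}. We write $[K]$ for the set of flats hitting a convex body $K$ (with interior points), $[L,M]$ for the subspace determinant, $P_L$ for the orthogonal projection onto $L$, and $\kappa_j$ for the volume of the $j$-dimensional unit ball. Further, $N_\delta(E)=\{F\in\AG:\dist(E,F)\le\delta\}$.

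Consider the Poisson process with intensity measure $t\Theta$. Given that $n$ of its flats hit $K$, they are independent with distribution $\mu_K=\Theta(\,\cdot\cap[K])/\Theta([K])$. We therefore work with independent flats $E_1,E_2,\ldots$ whose distribution $\mu$ has a density $p$ with respect to $\Theta$. Statements for increasing intensity or window size follow by conditioning and scaling. We assume the following.
\begin{description}
\item[(A1)] Two independent subspaces with distribution $\QQ$ almost surely meet only in $0$.
\item[(A2)] $\QQ(\{L:L\subset H\})=0$ for every linear hyperplane $H$.
\item[(A3)] There is a constant $c_0$ with $\mu(N_\delta(E))\le c_0\delta^q$ for $\mu$-almost all $E$ and all $\delta>0$.
\end{description}
The first two conditions hold if $\QQ$ is absolutely continuous. If $L\cap M=\{0\}$, then
\begin{equation}\label{eq:dist}
\dist(L+x,M+y)=\|P_V(x-y)\|,\qquad V=(L+M)^\perp,\quad\dim V=q.
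\end{equation}
Hence \textbf{(A3)} follows from \textbf{(A1)} if $\mu=\mu_K$. The letters $c,C$ denote positive constants that may change from line to line. \emph{With high probability} means with probability tending to one.

\subsection{Asymptotic independence}

Fix $0=u_0<u_1<\dots<u_m$. The \textbf{proximity graph} $G_n$ has vertices $1,\ldots,n$, and $i,j$ are joined by an edge with mark $a$ if
$$u_{a-1}<n^{1/q}\dist(E_i,E_j)\le u_a.$$
To describe the independent model, define a measure $\Gamma$ on pairs of flats by
\begin{equation}\label{eq:Gamma}
\Gamma(B\times B')=\kappa_q\int_{\RR^d}\iint[L,M]\,(p\one_B)(L+z)\,(p\one_{B'})(M+z)\,\QQ(\dint L)\,\QQ(\dint M)\,\dint z.
\end{equation}
Let $\cP$ be a finite Borel partition of $\AG$. In the \textbf{block model} $G_n^{\cP}$, each of $n$ vertices independently chooses a cell $B\in\cP$ with probability $\mu(B)$. Given the cells, the pairs of vertices behave independently. Vertices in $B$ and $B'$ are joined by an edge with mark $a$ with probability
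$$\frac{u_a^q-u_{a-1}^q}{n}\,\frac{\Gamma(B\times B')}{\mu(B)\mu(B')}.$$
This is well defined for large $n$.

We compare the graphs in the \textbf{local-global} sense of \cite{BR,HLS}. Let $\sigma$ be an arbitrary colouring of the vertices of a marked graph $G$ by a finite set $S$. Let $\pi_r(G,\sigma)$ be the distribution of the isomorphism class of the rooted, marked and coloured ball of radius $r$ around a uniform vertex. Let $\Pi_{r,S}(G)$ be the set of all these distributions as $\sigma$ varies, and let $d_H$ be the Hausdorff distance induced by total variation.

\begin{theorem}\label{thm:main}
Let $(\cP_j)$ be an increasing sequence of finite partitions generating the Borel $\sigma$-field of $\AG$. For every $r$ and $S$, and for any coupling of the graphs,
$$\lim_{j\to\infty}\limsup_{n\to\infty}\ \EE\,d_H\big(\Pi_{r,S}(G_n),\Pi_{r,S}(G_n^{\cP_j})\big)=0.$$
\end{theorem}

Thus any colouring of either graph, however it is chosen, can be imitated on the other. In particular, the independence numbers, domination numbers, maximum cuts and minimum bisections of the two graphs, divided by $n$, agree in this limit. The proof gives the same conclusion for free energies; see \eqref{eq:free}. The theorem is a comparison and does not assert that each of these quantities converges.

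\begin{remark}
The theorem cannot be strengthened to closeness in total variation. Let $m=1$. Adjacency of flats in general position is a polynomial inequality of bounded degree. By Warren's theorem \cite{Warren}, there are thus at most $n^{Cn}$ possible graphs $G_n$, with $C=C(d,k)$. A block model of mean degree $\bar c$ has $(\bar c/2+o(1))n$ edges and gives each such graph probability at most $n^{-(\bar c/2+o(1))n}$. If $\bar c>2C$, it is with high probability not a proximity graph at all.
\end{remark}

\begin{remark}
Condition \textbf{(A2)} cannot be dropped. The distance of two non-parallel horizontal lines in $\RR^3$ is the difference of their heights. For such lines, a positive fraction of the vertices of $G_n$ lie in triangles.
\end{remark}

\subsection{Spanning trees and assignments}

Define
$$T_n=\min_{\mathcal T}\sum_{ij\in\mathcal T}\dist(E_i,E_j),\qquad A_n=\min_{\pi}\sum_{i=1}^n\dist(E_i,E_{n+\pi(i)}),$$
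where $\mathcal T$ runs through the spanning trees on $\{1,\ldots,n\}$ and $\pi$ through the permutations. Here we need one more assumption, which holds for $\mu=\mu_K$ in the isotropic case.
\begin{description}
\item[(A4)] $\QQ$ is isotropic. For some convex body $K$, the density $p$ vanishes outside $[K]$ and satisfies $p\ge p_0>0$ on $[K]$. Moreover, $\int p^\varkappa\,\dint\Theta<\infty$ for some $\varkappa>1+q/2$.
\end{description}

\begin{theorem}\label{thm:zeta}
{\rm(a)} Under {\bf(A4)}, both $n^{1/q-1}T_n$ and $n^{1/q-1}A_n$ converge in probability to constants in $(0,\infty)$.

{\rm(b)} Let $E_i=X_i+\RR v_i$ be lines in $\RR^3$, where all $X_i$ and $v_i$ are independent and uniform on the unit sphere. Then, in probability,
$$T_n\longrightarrow\zeta(3)\qquad\text{and}\qquad A_n\longrightarrow\zeta(2)=\frac{\pi^2}{6}.$$
\end{theorem}

\subsection{Largest packings}

Let $\pack_n(\delta)$ be the largest number of flats among $E_1,\ldots,E_n$ with pairwise distances greater than $\delta$. Equivalently, the cylinders of radius $\delta/2$ around these flats are disjoint.

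\begin{theorem}\label{thm:pack}
Let $\QQ$ be isotropic and $\mu=\mu_K$. There are constants $c,C>0$ such that, whenever $n^{-1/q}\le\delta=\delta_n\le n^{-1/((k+1)l)}$, with high probability
$$c\,n\,(n\delta^q)^{-l/(l+1)}\le\pack_n(\delta)\le C\,n\,(n\delta^q)^{-l/(l+1)}.$$
In particular, fix $t,\delta>0$. Among the flats of the Poisson process that hit $\varrho K$, the largest family with pairwise distances greater than $\delta$ has, with high probability as $\varrho\to\infty$, a size of order
$$\varrho^{(d-k)(d-2k+1)/(d-k+1)}.$$
\end{theorem}

\begin{remark}
For lines in $\RR^3$ this is $\varrho^{4/3}$. An Erd\H{o}s--R\'enyi graph of the same size and mean degree would give $\varrho\log\varrho$. The blocks in Theorem \ref{thm:main} are needed for the same reason: $\Gamma$ is concentrated on intersecting pairs, so there are sets of flats with unusually few close pairs.
\end{remark}

\section{Background material}\label{sec:background}

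We use four known results.

\paragraph{(B1) Independent costs.} Let the edge costs be independent and uniform on $[0,1]$. The cost of the minimal spanning tree of the complete graph $K_n$ converges in probability to $\zeta(3)$ \cite{Frieze}. The cost of the minimal perfect matching of $K_{n,n}$ converges in probability to $\zeta(2)$ \cite{Aldous92,Aldous01,Talagrand}.

\paragraph{(B2) Locality of matchings.} Fix a degree bound, a finite set of positive edge weights and $\varepsilon>0$. The maximal weight of a matching in a graph with $n$ vertices can be estimated within $\varepsilon n$, with probability at least $2/3$, from the balls of bounded radius around boundedly many uniform vertices \cite{NO}. Consequently, if the distributions of all weighted balls converge along a sequence of such graphs, then the maximal weight per vertex converges. Its limit depends only on the limiting distributions.

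\paragraph{(B3) Nonconcentration of the determinant.} By \cite[Theorem 2 and Example 2]{Gressman}, every Borel set $Z\subset\RR^{l\times l}$ satisfies
$$\int_Z\int_Z|\det(X-X')|\,\dint X\,\dint X'\ge c\,\vol(Z)^{2+1/l},\qquad c=c(l)>0.$$

\paragraph{(B4) Lattices with non-vanishing determinant.} There is a lattice $\mathcal O\subset\RR^{l\times l}$ of full rank with $|\det X|\ge1$ for all $X\in\mathcal O\setminus\{0\}$. Indeed, there is a central division algebra of degree $l$ over the rationals that splits over $\RR$. An order in it is such a lattice, since the determinant is the reduced norm, which is a non-zero integer on non-zero elements; see \cite[Sections 10 and 32]{Reiner}.

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

\subsection{Two preparatory lemmas}

Let $\chi_\delta=\delta^{-q}\one\{\|\cdot\|\le\delta\}$ on $\RR^q$, and let $\varphi_s$ be the centred Gaussian density on $\RR^q$ with covariance $s^2I$. These functions are radial, so we may evaluate them at a distance. Put
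$$\cB_\delta(f,g)=\iint f(E)g(F)\,\chi_\delta(\dist(E,F))\,\Theta(\dint E)\,\Theta(\dint F).$$
Define $\cB_\delta^s$ in the same way with $\chi_\delta*\varphi_s$ in place of $\chi_\delta$. Note that $\chi_\delta*\varphi_s\le\kappa_qs^{-q}$, and that $\chi_\delta*\varphi_s\to\kappa_q\varphi_s$ uniformly as $\delta\to0$. Let $B_R^d$ be the centred ball of radius $R$.

\begin{lemma}\label{lem:smooth}
For every $R$ there is a function $\omega$ with $\omega(s)\to0$ as $s\to0$ such that
$$|\cB_\delta(f,g)-\cB_\delta^s(f,g)|\le\omega(s)\,\|f\|_{L^2(\Theta)}\|g\|_{L^2(\Theta)}$$
for all $\delta,s>0$ and all bounded $f,g$ vanishing outside $[B_R^d]$. In the isotropic case one can take $\omega(s)=Cs$.
\end{lemma}

\paragraph{Proof:} Write $f_L(x)=f(L+x)$ for $x\in L^\perp$, and let $\hat f_L$ be its Fourier transform on $L^\perp$. With $V$ as in \eqref{eq:dist}, the marginal $f_{L,V}$ of $f_L$ on $V$ has Fourier transform $\hat f_L|_V$, and
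\begin{equation}\label{eq:marginal}
\cB_\delta(f,g)=\iint\langle f_{L,V},\chi_\delta*g_{M,V}\rangle_{L^2(V)}\,\QQ(\dint L)\,\QQ(\dint M).
\end{equation}
Put $e_s(\xi)=1-e^{-s^2\|\xi\|^2/2}$. By Plancherel's theorem, the difference in question is at most
\begin{equation}\label{eq:planch}
C\iint\int_V|\hat f_L(\xi)|\,|\hat g_M(\xi)|\,e_s(\xi)\,\dint\xi\,\QQ(\dint L)\,\QQ(\dint M).
\end{equation}
Let $V'=L^\perp\cap V^\perp$, which has dimension $k$. For $\xi\in V$, the function $\xi'\mapsto\hat f_L(\xi+\xi')$ on $V'$ is the Fourier transform of a function supported in a ball of radius $R$. It therefore equals its convolution with a fixed Schwartz function. The Cauchy--Schwarz inequality gives
$$|\hat f_L(\xi)|^2\le C\int_{V'}|\hat f_L(\xi+\xi')|^2(1+\|\xi'\|)^{-k-1}\,\dint\xi'.$$
We have $e_s(\xi)\le e_s(\xi+\xi')$, and $\|\xi'\|\ge\|P_M(\xi+\xi')\|$ because $V\perp M$. Hence
$$\int\int_V|\hat f_L|^2e_s\,\dint\xi\,\QQ(\dint M)\le C\|f_L\|_2^2\sup_{\xi\in\RR^d}e_s(\xi)\psi(\xi),\qquad \psi(\xi)=\int\frac{\QQ(\dint M)}{(1+\|P_M\xi\|)^{k+1}}.$$
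Applying Cauchy--Schwarz in \eqref{eq:planch} proves the inequality with $\omega(s)=C\sup e_s\psi$.

By \textbf{(A2)}, the continuous functions $v\mapsto\psi(Tv)$ on the unit sphere decrease to zero as $T\to\infty$. By Dini's theorem they do so uniformly, and so $\omega(s)\to0$. In the isotropic case $\psi(\xi)\le C(1+\|\xi\|)^{-k}$, since the first $k$ coordinates of a uniform unit vector have a bounded density. Together with $e_s(\xi)\le s\|\xi\|$, this gives $\omega(s)\le Cs$.\hfill$\Box$

\medskip
The \textbf{cut norm} of a bilinear form $b$ is $\|b\|_\square=\sup\{|b(f,g)|:|f|,|g|\le1\}$. We identify a kernel $w$ with the form $\iint f(x)g(y)w(x,y)\,\mu(\dint x)\mu(\dint y)$. Put
$$b_\delta(f,g)=\cB_\delta(pf,pg),\qquad b_0(f,g)=\int f(E)g(F)\,\Gamma(\dint(E,F)).$$
Let $\gamma^{\cP}$ be the kernel equal to $\Gamma(B\times B')/(\mu(B)\mu(B'))$ on $B\times B'$ for $B,B'\in\cP$, null cells being ignored.

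\begin{lemma}\label{lem:cut}
The marginals of $\Gamma$ are at most $c_0\mu$. Moreover, $\|b_\delta-b_0\|_\square\to0$ as $\delta\to0$, and $\|b_0-\gamma^{\cP_j}\|_\square\to0$ as $j\to\infty$.
\end{lemma}

\paragraph{Proof:} Let $f,g$ be bounded and vanish outside $[B^d_R]$. The integrand in \eqref{eq:marginal} is bounded, and as $\delta\to0$ it converges to
$$\kappa_q\langle f_{L,V},g_{M,V}\rangle=\kappa_q[L,M]\int_{\RR^d}f(L+z)g(M+z)\,\dint z.$$
Here we used that $w\mapsto(P_{L^\perp}w,P_{M^\perp}w)$ has Jacobian $[L,M]$ on $L+M$. Thus $b_\delta(f,g)\to b_0(f,g)$ for bounded functions vanishing outside $Z_R=[B_R^d]\cap\{p\le R\}$. The bound on the marginals follows from \textbf{(A3)} and monotone convergence.

If $|f|,|g|\le1$, restricting both functions to $Z_R$ therefore changes $b_\delta(f,g)$ by at most $2c_0\mu(Z_R^c)$, for every $\delta\ge0$. In particular, $b_\delta\to b_0$ pointwise. For the bounded kernel $w=\kappa_q\varphi_s(\dist)\one_{Z_R\times Z_R}$, Lemma \ref{lem:smooth} yields
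$$\|b_0-w\|_\square\le\limsup_{\delta\to0}\|b_\delta-w\|_\square\le2c_0\mu(Z_R^c)+R\,\omega(s).$$
Choosing first $R$ and then $s$ makes the right-hand side arbitrarily small, which proves $\|b_\delta-b_0\|_\square\to0$. Finally, averaging over the cells of $\cP_j$ does not increase the cut norm, and the averages of $w$ converge to $w$ in $L^1$ by martingale convergence.\hfill$\Box$

\subsection{A general comparison principle}

In this subsection $\mu$ is a probability measure on an arbitrary space and $c\ge1$ is fixed. A \textbf{$c$-kernel} is a tuple $W=(W_1,\ldots,W_m)$ of non-negative symmetric kernels with $\sum_a\int W_a(x,y)\,\mu(\dint y)\le c$ for almost all $x$. If $\sum_aW_a\le n$, define $G(n,W)$ as follows. Sample $X_1,\ldots,X_n$ independently from $\mu$. Then, independently for all pairs, join $i,j$ with mark $a$ with probability $W_a(X_i,X_j)/n$. These probabilities may be $0$ or $1$. A \textbf{step} kernel is constant on the products of the cells of a finite partition. We write $\|W-U\|_\square=\sum_a\|W_a-U_a\|_\square$.

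\begin{proposition}\label{prop:general}
For all $c,m,r,S$ and $\eta>0$ there is $\varepsilon>0$ with the following property. Let $U$ be a step $c$-kernel, and let $W^n$ be $c$-kernels with $\sum_aW^n_a\le n$ and $\|W^n-U\|_\square\le\varepsilon$ for large $n$. Then, for any coupling,
$$\limsup_{n\to\infty}\EE\,d_H\big(\Pi_{r,S}(G(n,W^n)),\Pi_{r,S}(G(n,U))\big)\le\eta.$$
\end{proposition}

It is essential that $\varepsilon$ depends neither on the number of steps of $U$ nor on $\bar U=\max\sum_aU_a$. We write $W$ for $W^n$.

Let $J\subset\{1,\ldots,n-1\}$. Attach a new vertex, with an independent position $X\sim\mu$, to the vertices $1,\ldots,n-1$, using $W$ for the vertices in $J$ and $U$ for the others. For a labelling $\lambda$ of the old vertices by a finite set $\Lambda$, let $Z_{a,b}$ be the number of neighbours of the new vertex with mark $a$ and label $b$. Let $P_\lambda^J$ be the conditional distribution of $Z=(Z_{a,b})$ given $X_1,\ldots,X_{n-1}$.

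\begin{lemma}\label{lem:new}
For all $c,m,\Lambda$ and $\eta>0$ there is $\varepsilon>0$ such that the following holds. If $U$ is a step $c$-kernel, $n$ is large enough in terms of $U$ and these parameters, and $\|W-U\|_\square\le\varepsilon$, then for every $J$,
$$\EE\max_\lambda d_{TV}(P_\lambda^J,P_\lambda^\emptyset)\le\eta.$$
\end{lemma}

\paragraph{Proof:} Under both distributions, $\sum Z_{a,b}$ has mean at most $c$. By Markov's inequality it suffices to compare the probabilities of finitely many values of $Z$. By the Stone--Weierstrass theorem, the indicator of one value is a uniform limit of linear combinations of functions $\prod s_{a,b}^{Z_{a,b}}$ with $s_{a,b}\in(0,1)$. It is thus enough to compare the generating functions $F_\lambda^J$ and $F_\lambda^\emptyset$ at one fixed point $(s_{a,b})$.

Put
$$v_i(x)=1-\frac1n\sum_a(1-s_{a,\lambda(i)})\,U_a(x,X_i)\in[0,1].$$
Define $w_i$ in the same way with $W$ in place of $U$ if $i\in J$, and let $w_i=v_i$ otherwise. Then
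\begin{equation}\label{eq:telescope}
F_\lambda^J-F_\lambda^\emptyset=\int\Big(\prod_iw_i-\prod_iv_i\Big)\dint\mu=\sum_i\int(w_i-v_i)\prod_{j<i}w_j\prod_{j>i}v_j\,\dint\mu.
\end{equation}
We now remove the dependence of the $i$-th term on the later points. For $n\ge2\bar U$, the product $z=\prod_jv_j$ is constant on the cells of $U$ and takes values in $[e^{-2\bar U},1]$. There is a finite set $\mathcal Z$ of non-negative functions, depending only on $U$ and $\varepsilon$, such that each such $z$ satisfies $(1-\varepsilon)z\le\tilde z\le z$ for some $\tilde z\in\mathcal Z$. For fixed $\lambda$ and $\tilde z$, let
$$h_i=\prod_{j<i}w_j\cdot\min\Big\{1,\frac{\tilde z}{\prod_{j<i}v_j}\Big\},\qquad Y_i=\sum_a\Big|\int h_i(x)(W_a-U_a)(x,X_i)\,\mu(\dint x)\Big|.$$
For the appropriate $\tilde z$, the function $h_i$ differs from $\prod_{j<i}w_j\prod_{j>i}v_j$ by at most $\varepsilon+\bar U/n$. Since $\int|w_i-v_i|\,\dint\mu\le2c/n$, \eqref{eq:telescope} gives
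\begin{equation}\label{eq:max}
\max_\lambda|F_\lambda^J-F_\lambda^\emptyset|\le2c\Big(\varepsilon+\frac{\bar U}n\Big)+\max_{\lambda,\tilde z}\frac1n\sum_iY_i.
\end{equation}

For fixed $(\lambda,\tilde z)$, the function $h_i$ takes values in $[0,1]$ and depends only on $X_1,\ldots,X_{i-1}$. Hence $0\le Y_i\le2c$, and the definition of the cut norm gives $\EE[Y_i\mid X_1,\ldots,X_{i-1}]\le\varepsilon$. With $\tau=\log(1/\varepsilon)/(2c)$, convexity implies
$$\EE[e^{\tau Y_i}\mid X_1,\ldots,X_{i-1}]\le1+\frac{\varepsilon e^{2c\tau}}{2c}\le e.$$
Thus $\EE\exp(\tau\sum_iY_i)\le e^n$. There are at most $|\Lambda|^n|\mathcal Z|$ pairs $(\lambda,\tilde z)$, so Jensen's inequality yields
$$\EE\max_{\lambda,\tilde z}\frac1n\sum_iY_i\le\frac{2c\,(1+\log|\Lambda|+n^{-1}\log|\mathcal Z|)}{\log(1/\varepsilon)}.$$
Together with \eqref{eq:max}, this proves the lemma.\hfill$\Box$

\paragraph{Proof of Proposition \ref{prop:general}:} Fix an integer $D$. The \textbf{star} of a vertex in a coloured graph consists of its colour and the multiset of pairs (mark, colour) of its neighbours. If the degree exceeds $D$, the multiset is replaced by a symbol $*$. Let $\Sigma$ be the finite set of possible stars, and let ${\bf h}(G,\sigma)\in\RR^\Sigma$ count how often each occurs. For a function $H$ on $\RR^\Sigma$ that is $\beta$-Lipschitz for the $\ell^1$-norm, and that may depend on $n$, define the free energy
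$$\Phi(G)=\log\sum_\sigma\exp H({\bf h}(G,\sigma)).$$
We first show that, if $\varepsilon$ is small in terms of $c,m,S,D,\beta,\eta$, then
\begin{equation}\label{eq:free}
\limsup_{n\to\infty}\frac1n\EE\,|\Phi(G(n,W))-\Phi(G(n,U))|\le\eta.
\end{equation}

\paragraph{Step 1: Adding a vertex.} Let $G^-$ be $G$ without the vertex $j$. Let $\langle\cdot\rangle$ be the average over the colourings $\sigma$ of $G^-$ with weights proportional to $\exp H({\bf h}(G^-,\sigma))$. Then
$$\Phi(G)-\Phi(G^-)=\log\langle\xi_\sigma\rangle,\qquad \xi_\sigma=\sum_{s\in S}\exp\big(H({\bf h}(G,(\sigma,s)))-H({\bf h}(G^-,\sigma))\big),$$
and
\begin{equation}\label{eq:xi}
|\log\xi_\sigma|\le\log|S|+\beta(1+2\deg j).
\end{equation}
Given $G^-$ and $\sigma$, the number $\xi_\sigma$ depends only on how many neighbours of $j$ have each mark and each star in $(G^-,\sigma)$.

In all our graphs $\EE(\deg j)^2\le c+c^2$. Resampling $X_j$ together with the randomness used for the pairs $ij$ with $i<j$ changes only edges at $j$. By \eqref{eq:xi} and the Efron--Stein inequality, $\Phi$ has variance $O(n)$. It remains to compare expectations.

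\paragraph{Step 2: Replacing one vertex at a time.} Let $G^{(j)}$ use $W$ for the pairs inside $\{1,\ldots,j\}$ and $U$ for all other pairs. We may take the same $G^-$ for $G^{(j)}$ and $G^{(j-1)}$. The two ways of attaching $j$ are those of Lemma \ref{lem:new}, with $J=\{1,\ldots,j-1\}$ and $J=\emptyset$.

By \eqref{eq:xi}, there is $D'$ such that the event $\{\deg j>D'\}$ contributes at most $\eta/8$ to $\EE|\log\langle\xi_\sigma\rangle|$ in either model. On its complement, $\langle\xi_\sigma\rangle$ lies in a fixed compact subinterval of $(0,\infty)$. There we approximate the logarithm within $\eta/8$ by a polynomial, say of degree $N$. For $\nu\le N$,
$$\one\{\deg j\le D'\}\langle\xi_\sigma\rangle^\nu=\big\langle\one\{\deg j\le D'\}\,\xi_{\sigma^1}\cdots\xi_{\sigma^\nu}\big\rangle,$$
where $\sigma^1,\ldots,\sigma^N$ are independent colourings under $\langle\cdot\rangle$.

Condition on the old points and on $G^-$, and fix $\sigma^1,\ldots,\sigma^N$. Label each old vertex by its $N$ stars, so that $\Lambda=\Sigma^N$. The expression inside the last bracket is then a bounded function of $Z$. Its conditional expectations in the two models differ by at most $C\max_\lambda d_{TV}(P^J_\lambda,P^\emptyset_\lambda)$. None of $C,N,\Lambda$ depends on $U$, $j$ or $n$. Lemma \ref{lem:new} therefore gives $|\EE\Phi(G^{(j)})-\EE\Phi(G^{(j-1)})|\le\eta$ for small $\varepsilon$ and large $n$. Summation over $j$ proves \eqref{eq:free}.

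\paragraph{Step 3: Star frequencies.} Let $\Pi^*(G)$ be the set of all vectors ${\bf h}(G,\sigma)/n$. For a probability vector $\pi$ on $\Sigma$, take $H({\bf h})=-\beta\|{\bf h}-n\pi\|_1$. Then $-\Phi(G)/(\beta n)$ is within $\beta^{-1}\log|S|$ of the $\ell^1$-distance from $\pi$ to $\Pi^*(G)$. Apply \eqref{eq:free} with large $\beta$ to a finite net of vectors $\pi$. It follows that, for any fixed $D$ and colour set, the expected Hausdorff distance between $\Pi^*(G(n,W))$ and $\Pi^*(G(n,U))$ is arbitrarily small for small $\varepsilon$ and large $n$.

\paragraph{Step 4: From stars to balls.} We use a standard encoding; compare \cite{BS}. Call a vertex \emph{tame} if all vertices within distance $r+1$ have degree at most $D$ and the non-backtracking walks of length at most $r+1$ from it have distinct endpoints.

Let $G,G'$ be the two graphs, in either order, and let $\sigma$ colour $G$. Greedily assign auxiliary labels, from a set whose size depends only on $D$ and $r$, so that the vertices within distance $r+1$ of any tame vertex have distinct labels. Let $\tau_0(i)$ consist of the colour and label of $i$. Let $\tau_{\nu+1}(i)$ consist of $\tau_0(i)$ and the multiset of pairs (mark, value of $\tau_\nu$) of the neighbours of $i$. If $\deg i>D$, put instead $\tau_\nu(i)=*$ for all $\nu$.

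Then $\tau=(\tau_0,\ldots,\tau_{r+1})$ is a colouring by a fixed finite set. By Step 3, $G'$ has a colouring $\tau'$ whose star frequencies are within $\eta'$ of those of $\tau$. Here $\eta'$ does not depend on $\sigma$, and $\EE\eta'$ is as small as we wish. The relations defining $\tau$ can be checked on stars, so for $\tau'$ they fail at no more than $\eta'n$ vertices. Discard every vertex of $G'$ joined to one of these by a path of length at most $r+1$ whose other vertices have degree at most $D$. By Cauchy--Schwarz, at most $C(D,r)\big(\eta'n\sum_i(1+\deg i)^2\big)^{1/2}$ vertices are discarded.

At a remaining vertex, $\tau'_{r+1}$ correctly describes the marked and labelled tree of walks of length at most $r+1$, stopped at degrees exceeding $D$. Suppose that $\tau_{r+1}$ takes the same value at a tame vertex of $G$. The labels then identify the backtracking steps, and deleting them leaves a tree with distinct labels and no $*$. So the vertex is tame in $G'$, and the two coloured $r$-balls are isomorphic.

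Up to errors of arbitrarily small expectation, we obtain two conclusions. First, the fraction of non-tame vertices in $G'$ is at most that in $G$. Second, the latter fraction bounds the distance from every element of $\Pi_{r,S}(G)$ to $\Pi_{r,S}(G')$.

In $G(n,U)$, the expected number of short cycles is bounded. Counting paths shows that the expected fraction of vertices within distance $r+1$ of a degree exceeding $D$ is at most $C(c,r)/D$. Hence $D$ can be chosen, independently of $U$, so that the expected fraction of non-tame vertices is eventually below $\eta/4$. Applying the two conclusions first with $G=G(n,U)$ and then with $G=G(n,W)$ completes the proof.\hfill$\Box$

\subsection{Proof of Theorem \ref{thm:main}}

We have $G_n=G(n,W^n)$ with $W_a^n=n\one\{u_{a-1}<n^{1/q}\dist\le u_a\}$. As a form, this is $u_a^qb_{\delta_a}-u_{a-1}^qb_{\delta_{a-1}}$ with $\delta_a=u_an^{-1/q}$. Likewise $G_n^{\cP_j}=G(n,U^j)$ with $U^j_a=(u_a^q-u_{a-1}^q)\gamma^{\cP_j}$. By \textbf{(A3)} and Lemma \ref{lem:cut}, these are $c$-kernels for $c=1+c_0u_m^q$, and $\lim_j\limsup_n\|W^n-U^j\|_\square=0$. Proposition \ref{prop:general} gives the result.\hfill$\Box$

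\section{Proof of Theorem \ref{thm:zeta}}

\subsection{Expansion}

Theorem \ref{thm:main} ignores sets of $o(n)$ flats, whereas a spanning tree or an assignment must reach every flat. As in \cite{Talagrand}, we close this gap by expansion. For a Borel set $Y\subset[K]$, put
$$Y^*=\{E\in[K]:\mu(N_\delta(E)\setminus Y)\le\gamma\delta^q\}.$$

\begin{lemma}\label{lem:host}
Assume {\bf(A4)}. There are $\alpha\in(0,1/10)$ and $\gamma,\delta_0>0$ such that $\mu(Y^*)\le(1-4\alpha)\mu(Y)$ whenever $\delta\le\delta_0$ and $\mu(Y)\le2/3$.
\end{lemma}

\paragraph{Proof:} We may assume $B_{2r_0}^d\subset K\subset B_R^d$. Let $E=L+x\in[K]$ with $x\in L^\perp$. If $M$ has distribution $\QQ$, the space $V$ in \eqref{eq:dist} is a uniform proper subspace of $L^\perp$. Hence $\|P_Vx\|\le r_0/2$ with probability bounded below. It follows that
\begin{equation}\label{eq:lower}
\Theta(N_\delta(E)\cap[K])\ge c_1\delta^q\qquad(E\in[K],\ \delta\le r_0/2).
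\end{equation}

We first treat small sets. If $\gamma\le p_0c_1/2$, every $E\in Y^*$ satisfies $\Theta(N_\delta(E)\cap Y)\ge c_1\delta^q/2$. We may thus assume $\Theta(Y)>0$, and Lemma \ref{lem:smooth} gives
$$\frac{c_1}2\Theta(Y^*)\le\cB_\delta(\one_Y,\one_{Y^*})\le\kappa_qs^{-q}\Theta(Y)\Theta(Y^*)+Cs\sqrt{\Theta(Y)\Theta(Y^*)}.$$
The choice $s^q=4\kappa_q\Theta(Y)/c_1$ yields $\Theta(Y^*)\le C\Theta(Y)^{1+2/q}$. By H\"older's inequality, $\mu(Y^*)\le C\mu(Y)^{(1+2/q)(1-1/\varkappa)}$, and the exponent exceeds one. So there is $\eta_0>0$ with $\mu(Y^*)\le\mu(Y)/2$ whenever $\mu(Y)\le\eta_0$.

Suppose now that the lemma fails. Then there are $\alpha_j,\gamma_j,\delta_j\to0$ and counterexamples $Y_j$ with $\eta_0\le\mu(Y_j)\le2/3$. Along a subsequence, $\one_{Y_j^*}$ and $1-\one_{Y_j}$ converge weakly in $L^2(\mu)$ to functions $f,g$ with values in $[0,1]$. These satisfy
$$\int f\,\dint\mu\ge\eta_0,\qquad\int g\,\dint\mu\ge\frac13,\qquad\int(f+g)\,\dint\mu\ge1.$$
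We have $b_{\delta_j}(\one_{Y_j^*},1-\one_{Y_j})\le\gamma_j$. Step kernels are jointly weakly continuous, so Lemma \ref{lem:cut} implies $b_0(f,g)=0$.

Let $K_f=\{z\in K:\int f(L+z)\,\QQ(\dint L)>0\}$, and define $K_g$ likewise. Both sets have positive volume, and by \eqref{eq:Gamma} their intersection is null. By Fubini's theorem, for almost every $E\in[K]$ with $f(E)>0$, almost all points of $E\cap K$ lie in $K_f\setminus K_g$. The same holds with $f$ and $g$ exchanged. Hence $fg=0$, and therefore $f+g=1$, almost everywhere. So almost every flat meets $K_f$ or $K_g$ in a null set. This contradicts the Blaschke--Petkantschin identity \cite[Section 7.2]{SW}
$$\int\vol_k(E\cap K_f)\vol_k(E\cap K_g)\,\Theta(\dint E)=c\int_{K_f}\int_{K_g}\|z-z'\|^{k-d}\,\dint z\,\dint z'>0.$$
The lemma follows.\hfill$\Box$

\begin{lemma}\label{lem:expand}
Assume {\bf(A4)}, and let $I,J$ be equal or disjoint index sets of size $n$. There is $C_0$ such that, with $\delta(s)^q=C_0\log(en/s)/n$, the following holds with high probability. For every $S\subset I$ with $1\le|S|=s\le\lceil n/2\rceil$, at least $(1+\alpha)s$ of the flats $E_j$, $j\in J$, lie in $\bigcup_{i\in S}N_{\delta(s)}(E_i)$.
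\end{lemma}

\paragraph{Proof:} We choose a large constant $C_1$ and then a much larger $C_0$. If $s\le C_1\log n$, then $\delta(s)^q\ge C_0\log n/(2n)$. By \eqref{eq:lower} and Chernoff's bound, with high probability every single flat then has at least $2C_1\log n$ neighbours in $J$.

Let $s>C_1\log n$ and $\delta=\delta(s)$. Start with $S_0=\emptyset$ and write $Y=[K]\cap\bigcup_{i\in S_0}N_\delta(E_i)$. Go through $S$, adding $i$ to $S_0$ if this increases $\mu(Y)$ by more than $\gamma\delta^q$. Stop as soon as $\mu(Y)>(1+2\alpha)s/n$. Then
$$|S_0|\le s':=1+\frac{2s}{\gamma C_0\log(en/s)}\le\frac{\alpha s}4.$$
If the procedure does not stop, all flats of $S$ lie in $Y^*$, and $\mu(Y^*)\le(1-2\alpha)s/n$ by Lemma \ref{lem:host}. A counterexample $S$ therefore produces a set $S_0$ of size at most $s'$ with one of the following properties:
\begin{itemize}
\item $\mu(Y^*)\le(1-2\alpha)s/n$, but $Y^*$ contains at least $(1-\alpha)s$ flats indexed by $I\setminus S_0$;
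\item $\mu(Y)>(1+2\alpha)s/n$, but $Y$ contains fewer than $(1+\alpha)s$ flats indexed by $J\setminus S_0$.
\end{itemize}
For a fixed index set $S_0$, condition on its flats. By Chernoff's bound, each event has probability at most $e^{-cs}$ with $c=c(\alpha)>0$. There are at most $(en/s')^{s'}$ choices of $S_0$. With $\varepsilon=2/(\gamma C_0)$,
$$s'\log(en/s')\le\log(en)+\varepsilon s\big(2+\log(1/\varepsilon)\big)\le cs/2.$$
Summing $2e^{-cs/2}$ over $s>C_1\log n$ proves the claim.\hfill$\Box$

\subsection{Proof of Theorem \ref{thm:zeta}}

We multiply all distances by $n^{1/q}$ and work on the event of Lemma \ref{lem:expand}.

\paragraph{Step 1: Truncating the tree.} Let $\mathsf c_n(u)$ be the number of components of the graph of edges of length at most $u$. Kruskal's algorithm gives $n^{1/q}T_n=\int_0^\infty(\mathsf c_n(u)-1)\,\dint u$. If $\mathsf c_n(u)\ge2$, the union of the $\lfloor\mathsf c_n(u)/2\rfloor$ smallest components has a size $s\le n/2$ and no outgoing edge. Lemma \ref{lem:expand} with $I=J$ gives $u^q<C_0\log(en/s)$. Thus
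\begin{equation}\label{eq:treetail}
\mathsf c_n(u)-1\le2en\,e^{-u^q/C_0}.
\end{equation}

\paragraph{Step 2: Truncating the assignment.} Consider a matching between the two samples that leaves $j\ge1$ flats unmatched on each side. We use new edges of length at most $2(C_0\log(en/j))^{1/q}$. Let $S_0$ be the set of unmatched flats on the left. Let $S_{i+1}$ consist of $S_0$ and the partners of the neighbours of $S_i$. Unless an augmenting path has been found, $|S_{i+1}|\ge(1+\alpha)|S_i|$ as long as $|S_i|\le n/2$.

After $O(\log(en/j))$ steps, $S_i$ has more than $n/2$ elements, and by Lemma \ref{lem:expand} so has its neighbourhood. The same construction from the right produces a set of more than $n/2$ flats, which must meet this neighbourhood. The resulting alternating walk contains an augmenting path, since the graph is bipartite. Hence the matching can be enlarged at an additional cost of at most $C(\log(en/j))^{1+1/q}$.

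Starting from the empty matching gives $n^{1/q}A_n\le Cn$. Let $A_n(u)$ be the minimum, over partial matchings, of the total length plus $u$ times the number of unmatched flats on the left. A minimizer leaves at most $Cn/u$ of them unmatched. Completing it shows that
\begin{equation}\label{eq:asstail}
0\le n^{1/q}A_n-A_n(u)\le\epsilon(u)\,n
\end{equation}
for a deterministic function $\epsilon$ with $\epsilon(u)\to0$ as $u\to\infty$.

\paragraph{Step 3: Convergence.} The distribution of balls in $G_n^{\cP}$ converges in probability to that of a multi-type Poisson Galton--Watson tree. Theorem \ref{thm:main} with one colour shows that these limits form a Cauchy sequence along $(\cP_j)$. It also shows that the distribution of balls in $G_n$ converges in probability to their limit. By exchangeability, the two samples form a uniform balanced partition of $2n$ flats, independent of the graph. So the bipartite graph also has a deterministic local limit.

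The quantity $\mathsf c_n(u)/n$ is the average reciprocal size of the component of a vertex, and therefore converges. Next, $nu-A_n(u)$ is the maximal weight of a matching when an edge of length $x<u$ has weight $u-x$. Rounding the weights and deleting the edges at vertices of large degree changes this by an arbitrarily small multiple of $n$, since degrees have bounded second moments. By \textbf{(B2)}, $A_n(u)/n$ converges in probability to a constant.

Together with \eqref{eq:treetail} and \eqref{eq:asstail}, this proves convergence to finite constants. They are positive because, by \textbf{(A3)}, a flat has no neighbour within distance $(2c_0)^{-1/q}$ with probability at least $1/2$. This proves (a).

\paragraph{Step 4: The constants in (b).} Here $q=1$, and $p(L+x)=\big(2\pi\sqrt{1-\|x\|^2}\big)^{-1}$ for $x\in L^\perp$ with $\|x\|<1$. So \textbf{(A4)} holds with any $\varkappa\in(3/2,2)$. The unscaled distance of $E_1$ and $E_2$ is $|\langle X_1-X_2,w\rangle|$, where $w$ is a unit normal to $v_1$ and $v_2$. Given $X_1,v_1,v_2$, the variable $\langle X_2,w\rangle$ is uniform on $[-1,1]$ by Archimedes' theorem. Hence $\mu(N_\delta(E))\le\delta$, and $\mu(N_\delta(E))/\delta\to1$ for almost all $E$.

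Thus \textbf{(A3)} holds and the marginals of $\Gamma$ equal $\mu$. In every block model, the number of children with mark $a$ in the limiting tree is Poisson with mean $u_a-u_{a-1}$, regardless of the type of the parent. The local limit is therefore that of independent uniform costs. For those costs the expansion property of Lemma \ref{lem:expand} follows from a direct union bound, so Steps 1--3 apply and produce the same constants. By \textbf{(B1)}, these are $\zeta(3)$ and $\zeta(2)$.\hfill$\Box$

\section{Proof of Theorem \ref{thm:pack}}\label{sec:pack}

\subsection{A lower bound for the proximity}

\begin{lemma}\label{lem:super}
Let $\QQ$ be isotropic and $\mu=\mu_K$. There is $c_2>0$ such that, for all Borel sets $Y\subset[K]$ and all $\delta\le1$,
$$\int_Y\mu(N_\delta(E)\cap Y)\,\mu(\dint E)\ge c_2\,\delta^q\mu(Y)^{2+1/l}.$$
\end{lemma}

\paragraph{Proof:} We first show that every measurable $f:\LG\to[0,1]$ satisfies
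\begin{equation}\label{eq:grass}
\iint[L,M]f(L)f(M)\,\QQ(\dint L)\,\QQ(\dint M)\ge c\Big(\int f\,\dint\QQ\Big)^{2+1/l}.
\end{equation}
Cover $\LG$ by finitely many charts in which subspaces are graphs of bounded matrices $A\in\RR^{l\times k}$. One chart carries a fixed fraction of $\int f\,\dint\QQ$. In it, $\QQ$ is comparable to Lebesgue measure. By the Cauchy--Binet formula, $[L,M]\ge c\,\mathcal J(A-A')$, where $\mathcal J$ is the $k$-volume spanned by the columns. Let $Z\subset\RR^{l\times l}$ consist of the matrices $(A\,|\,\tilde A)$ with $A$ in the chart and $\tilde A\in[0,f(A)]\times[0,1]^{lq-1}$. For $X,X'\in Z$ we have $|\det(X-X')|\le C\mathcal J(A-A')$. Now \textbf{(B3)} gives \eqref{eq:grass}.

For $z\in K'=K+B_2^d$, put
$$f_z(L)=\frac{\vol_l\{x\in L^\perp:L+x\in Y,\ \dist(z,L+x)\le\delta/2\}}{\kappa_l(\delta/2)^l}\in[0,1].$$
Then $\int_{K'}\int f_z\,\dint\QQ\,\dint z\ge\kappa_k\Theta(Y)$. Consider the set of points within distance $\delta/2$ of two flats $E,F$ with directions $L,M$. It is empty unless $\dist(E,F)\le\delta$, and its volume is at most $C\delta^d/[L,M]$. Since $d-2l=-q$,
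$$\int_{K'}\iint[L,M]f_z(L)f_z(M)\,\QQ(\dint L)\,\QQ(\dint M)\,\dint z\le C\delta^{-q}\int_Y\mu(N_\delta(E)\cap Y)\,\mu(\dint E).$$
Applying \eqref{eq:grass} and Jensen's inequality on the left proves the lemma.\hfill$\Box$

\subsection{Proof of Theorem \ref{thm:pack}}

Define $\theta$ by $n\delta^q\theta^{k(l+1)}=1$. The assumption on $\delta$ says that $\delta\le\theta\le1$. The asserted order is $n_0:=n\theta^{kl}$, and $n_0\ge n^{1/(l+1)}\to\infty$.

\paragraph{Step 1: The upper bound.} For $Y\subset[K]$, let
$$Y^+=\{E\in Y:\mu(N_\delta(E)\cap Y)\ge(c_2/4)\,\delta^q\mu(Y)^{1+1/l}\}.$$
Lemma \ref{lem:super}, applied to $Y\setminus Y^+$, shows that $\mu(Y\setminus Y^+)\le\mu(Y)/2$.

Given a packing among $E_1,\ldots,E_n$, start with $Y=[K]$ and repeat the following while $\mu(Y)>\theta^{kl}$. If $Y^+$ contains a flat of the packing, select the one with the smallest index and remove its $\delta$-neighbourhood from $Y$. Otherwise remove $Y^+$ from $Y$. All unselected flats of the packing remain in $Y$.

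Phase $j\ge0$ consists of the steps that start with $2^j\theta^{kl}<\mu(Y)\le2^{j+1}\theta^{kl}$. Let $S_j$ be the set of indices selected in it. The definition of $Y^+$ gives
$$|S_j|\le s_j:=C\delta^{-q}(2^j\theta^{kl})^{-1/l}=C2^{-j/l}n_0.$$
A step of the second kind ends the current phase. Hence the whole run can be reconstructed from the sets $S_j$ and their flats. Moreover, the flats of $S_j$ lie in a set of measure at most $2^{j+1}\theta^{kl}$ that is determined by the earlier phases. The expected number of families $(S_j)$ consistent with these rules is therefore at most
$$\prod_{j\ge0}\sum_{s\le s_j}\frac{(2^{j+1}n_0)^s}{s!}\le\prod_{j\ge0}4^{(j+1)s_j}\exp(2^{-j-1}n_0)\le e^{C'n_0}.$$
Given the flats of one family, the number of other flats in the final set $Y$ is binomial with mean at most $n_0$. For large $C''$, it exceeds $C''n_0$ with probability at most $e^{-(C'+1)n_0}$. So with probability at least $1-e^{-n_0}$, every packing has at most $\sum_js_j+C''n_0\le Cn_0$ members.

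\paragraph{Step 2: A set with few close pairs.} Let $0$ be an interior point of $K$. For $A\in\RR^{l\times(k+1)}$, let $E_A=\{(x,A\binom x1):x\in\RR^k\}$. On a small ball $\|A\|\le2r_0$, these flats hit $K$ and $\mu$ is comparable to Lebesgue measure. Since $\|\binom x1\|\ge1$, we also have there
$$\dist(E_A,E_{A'})\ge c\,\sigma(A-A'),\qquad\sigma(A):=\min_{\|v\|=1}\|Av\|.$$
For $T\ge1$, the lattice $\mathcal O$ of \textbf{(B4)} has at least $cT^{l^2}$ points of operator norm at most $T$. Distinct such points satisfy $\sigma(X-X')\ge(2T)^{-(l-1)}$, because the product of the singular values is at least one. Multiply these matrices by $r_0/T$ and retain their first $k+1\le l$ columns. Deleting columns does not decrease $\sigma$. We obtain at least $cT^{l^2}$ matrices whose differences satisfy $\sigma\ge cT^{-l}$.

Choose $T^l=C/\theta$ with $C$ large. Around each of these matrices take a ball whose radius is a small constant times $T^{-l}$. This gives a number of order $\theta^{-l}$ of balls with radius of order $\theta$. Since $\theta\ge\delta$, flats from different balls have distance greater than $\delta$. The union $Y$ of the balls has measure of order $\theta^{-l}\theta^{(k+1)l}=\theta^{kl}$.

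Within one ball, the directions $M$ range over a set of measure $O(\theta^{kl})$. For fixed $M$, the positions in $M^\perp$ range over a set of diameter $O(\theta)$. By \eqref{eq:dist}, every $E\in Y$ therefore satisfies
\begin{equation}\label{eq:few}
\mu(N_\delta(E)\cap Y)\le C\theta^{kl}\delta^q\theta^k=C/n.
\end{equation}

\paragraph{Step 3: The lower bound.} Let $P$ be the size of the largest packing among the sample flats in $Y$. By \eqref{eq:few}, each such flat has no close neighbour in $Y$ with probability bounded below. Hence $\EE P\ge cn_0$. Resampling one flat changes $P$ by at most one, and only if the old or the new flat lies in $Y$. By the Efron--Stein inequality, the variance of $P$ is at most $n\mu(Y)\le Cn_0$. Thus $P\ge cn_0/2$ with high probability.

For the last assertion, shrink the window by the factor $\varrho$. The number $n$ of flats is of order $\varrho^l$ with high probability, and the threshold becomes $\delta/\varrho$. This lies in the admissible range, and $n(\delta/\varrho)^q$ is of order $\varrho^k$. The resulting exponent is $l-kl/(l+1)=(d-k)(d-2k+1)/(d-k+1)$.\hfill$\Box$

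\begin{thebibliography}{99}\small
\bibitem{Aldous92} Aldous, D.: Asymptotics in the random assignment problem, Probab. Theory Related Fields \textbf{93}, 507--534 (1992).
\bibitem{Aldous01} Aldous, D.: The $\zeta(2)$ limit in the random assignment problem, Random Structures Algorithms \textbf{18}, 381--418 (2001).
\bibitem{BS} Backhausz, \'A.; Szegedy, B.: Action convergence of operators and graphs, Canad. J. Math. \textbf{74}, 72--121 (2022).
\bibitem{BHH} Beardwood, J.; Halton, J.H.; Hammersley, J.M.: The shortest path through many points, Proc. Cambridge Philos. Soc. \textbf{55}, 299--327 (1959).
\bibitem{BJR} Bollob\'as, B.; Janson, S.; Riordan, O.: The cut metric, random graphs, and branching processes, J. Stat. Phys. \textbf{140}, 289--335 (2010).
\bibitem{BR} Bollob\'as, B.; Riordan, O.: Sparse graphs: metrics and random models, Random Structures Algorithms \textbf{39}, 1--38 (2011).
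\bibitem{BDER} Bubeck, S.; Ding, J.; Eldan, R.; R\'acz, M.: Testing for high-dimensional geometry in random graphs, Random Structures Algorithms \textbf{49}, 503--532 (2016).
\bibitem{DST} Decreusefond, L.; Schulte, M.; Th\"ale, C.: Functional Poisson approximation in Kantorovich--Rubinstein distance with applications to U-statistics and stochastic geometry, Ann. Probab. \textbf{44}, 2147--2197 (2016).
\bibitem{Elia} Elia, P.; Kumar, K.R.; Pawar, S.A.; Kumar, P.V.; Lu, H.-F.: Explicit space-time codes achieving the diversity-multiplexing gain tradeoff, IEEE Trans. Inform. Theory \textbf{52}, 3869--3884 (2006).
\bibitem{FL} Franz, S.; Leone, M.: Replica bounds for optimization problems and diluted spin systems, J. Stat. Phys. \textbf{111}, 535--564 (2003).
\bibitem{Frieze} Frieze, A.M.: On the value of a random minimum spanning tree problem, Discrete Appl. Math. \textbf{10}, 47--56 (1985).
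\bibitem{GLPS} Golse, F.; Lions, P.-L.; Perthame, B.; Sentis, R.: Regularity of the moments of the solution of a transport equation, J. Funct. Anal. \textbf{76}, 110--125 (1988).
\bibitem{Gressman} Gressman, P.T.: Geometric averaging operators and nonconcentration inequalities, Anal. PDE \textbf{15}, 85--122 (2022); numbering as in arXiv:1906.04599.
\bibitem{HLS} Hatami, H.; Lov\'asz, L.; Szegedy, B.: Limits of locally-globally convergent graph sequences, Geom. Funct. Anal. \textbf{24}, 269--296 (2014).
\bibitem{HL} Hirsch, C.; Last, G.: On maximal hard-core thinnings of stationary particle processes, J. Stat. Phys. \textbf{170}, 554--583 (2018).
\bibitem{HTW} Hug, D.; Th\"ale, C.; Weil, W.: Intersection and proximity of processes of flats, J. Math. Anal. Appl. \textbf{426}, 1--42 (2015).
\bibitem{KW} Kleitman, D.J.; Winston, K.J.: On the number of graphs without 4-cycles, Discrete Math. \textbf{41}, 167--172 (1982).
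\bibitem{MezardParisi} M\'ezard, M.; Parisi, G.: Replicas and optimization, J. Physique Lett. \textbf{46}, 771--778 (1985).
\bibitem{MP} Mitsche, D.; Penrose, M.D.: Limit theory of combinatorial optimization for random geometric graphs, Ann. Appl. Probab. \textbf{31}, 2721--2771 (2021).
\bibitem{NO} Nguyen, H.N.; Onak, K.: Constant-time approximation algorithms via local improvements, Proc. 49th IEEE FOCS, 327--336 (2008).
\bibitem{Penrose} Penrose, M.D.: The random minimal spanning tree in high dimensions, Ann. Probab. \textbf{24}, 1903--1925 (1996).
\bibitem{Reiner} Reiner, I.: \emph{Maximal Orders}, Academic Press, London (1975).
\bibitem{Schneider} Schneider, R.: A duality for Poisson flats, Adv. in Appl. Probab. \textbf{31}, 63--68 (1999).
\bibitem{SW} Schneider, R.; Weil, W.: \emph{Stochastic and Integral Geometry}, Springer, Berlin (2008).
\bibitem{ST} Schulte, M.; Th\"ale, C.: Distances between Poisson $k$-flats, Methodol. Comput. Appl. Probab. \textbf{16}, 311--329 (2014).
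\bibitem{Talagrand} Talagrand, M.: Concentration of measure and isoperimetric inequalities in product spaces, Publ. Math. IH\'ES \textbf{81}, 73--205 (1995).
\bibitem{Warren} Warren, H.E.: Lower bounds for approximation by nonlinear manifolds, Trans. Amer. Math. Soc. \textbf{133}, 167--178 (1968).
\end{thebibliography}

\end{document}
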